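\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\oP}{{\overline P}}
\newcommand{\oT}{{\overline T}}
\newcommand{\bz}{B\Z/p}
\newcommand{\B}[1]{B^{#1}\Z/p}
\newcommand{\map}{\operatorname{map}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Tot}{\operatorname{Tot}\nolimits}
\newcommand{\colim}{\operatorname{colim}\nolimits}
\newcommand{\cre}{\operatorname{cr}\nolimits}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\title{Polynomial growth in $B\Z/p$-homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w_X(t)$ be the polynomial degree, in the elementary abelian
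$p$-group $V$, of the cohomology through degree $t$ of the null
component of $\map(BV,X)$, as computed by Lannes' functor. We prove
that $w_X(pt)\geq p\,w_X(t)$ for every connected space $X$ and every
prime $p$. The growth rate of $w_X$ is either zero or at least one,
and rate one forces a non-trivial map from a product of copies of
$K(\Z/p,2)$ to the completion of $X$. This strengthens Kuhn's strong
realization conjecture, a theorem of Gaudens and Schwartz, and needs
neither an $H$-structure nor finiteness assumptions. We also show that
$\B{m}$-homotopy groups which grow slowly enough vanish in high
degrees.
\end{abstract}

\maketitle

\section*{Introduction}

In the $A$-homotopy theory of Dror Farjoun \cite{Dror} one studies a
space $X$ through the pointed mapping space $\map_*(A,X)$, and calls
$X$ \emph{$A$-local} if this space is contractible. For $A=\bz$ the
size of the mapping space is governed by the Steenrod algebra. Finite
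complexes are local by Miller's theorem \cite{Miller}. Dwyer and
Wilkerson \cite{DW} showed, under mild assumptions, that $\Omega X$ is
local when the module of indecomposables $QH^*X$ of the mod $p$
cohomology is locally finite.

For $H$-spaces the following stages are understood as well.
Castellana, Crespo and Scherer \cite{CCS2} relate the Krull filtration
$\U_0\subset\U_1\subset\cdots$ of unstable modules to the number of
non-trivial $\bz$-homotopy groups, and in \cite{CCS1} they prove that
the $\B{m}$-cellularization of an $H$-space with finitely many
$\B{m}$-homotopy groups is a $p$-torsion Postnikov piece. The first of
these results rests on the structure of Hopf algebras. Our purpose is
to find laws which the mapping spaces obey for an arbitrary space.

It pays to let the source vary. For an elementary abelian $p$-group
$V$, let $R(V)$ be the component of Lannes' algebra $T_VH^*X$ which
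corresponds to the constant map $BV\to X$. Each graded piece $R^i$ is
a functor of $V$ and has a polynomial degree, possibly infinite. We set
$$
w_X(t)=\max_{i\leq t}\deg R^i
\qquad\text{and}\qquad
\rho(X)=\sup_{t\geq 1}\frac{w_X(t)}{t},
$$
and call them the \emph{profile} and the \emph{growth rate} of $X$. The
profile is zero exactly when $QH^*X$ is locally finite.

When $\widetilde H^*X$ is nilpotent, $w_X$ is the monotone form of the
profile function attached by Kuhn \cite{K95} to the nilpotent
filtration. His strong realization conjecture says that it cannot be
bounded unless it is zero. After work of Kuhn, Schwartz \cite{S98,S01},
and Dehon and Gaudens \cite{DG}, this was proved at all primes by
Gaudens and Schwartz \cite{GS}. The closest earlier results to ours are
two theorems of Nguyen The Cuong, Gaudens, Powell and Schwartz
\cite[Theorems 1.4 and 1.5]{CGPS}, both for spaces with nilpotent
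cohomology. The first says that $w_X=0$ as soon as $w_X(t)-t$ is
bounded above. The second says that $w_X(2)\geq 2w_X(1)$ when $p=2$,
$X$ is simply connected of finite type and $w_X(1)$ is finite. The
latter inequality turns out to be one case of a general law.

\medskip
\noindent{\bf Theorem~\ref{growth}.}
{\it For every connected space $X$, every prime $p$ and every
$t\geq 0$,
$$w_X(pt)\geq p\,w_X(t).$$}

\medskip
Equality holds for $K(\Z/p,r)$. The proof opposes the identity
$P^0=1$ to Pirashvili's vanishing lemma, and it contains a short proof
of Kuhn's conjecture. It also shows that the growth rate can be read at
infinity, $\rho(X)=\limsup w_X(t)/t$. We then determine what happens
at the slowest possible rates.

\medskip
\noindent{\bf Theorem~\ref{minimal}.}
{\it Let $X$ be a connected space with $w_X(t)\leq t+o(t)$, and
suppose that $QH^*X$ is not locally finite. Then $\rho(X)=1$, and for
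some $k$ there is a morphism of unstable algebras
$H^*X\to H^*K(\F_p^k,2)$ which is non-zero in positive degrees. In
particular $\widetilde H^*X$ is not nilpotent. If $X$ is a nilpotent
space of finite type, the morphism is induced by a map
$K(\F_p^k,2)\to X^\wedge_p$.}

\medskip
Thus no space has growth rate strictly between $0$ and $1$. For
nilpotent cohomology the bounded error term of \cite{CGPS} is replaced
by $o(t)$. The theorem applies to every space with $QH^*X\in\U_1$, so
that the appearance of $K(\Z/p,2)$ at this stage of the Krull
filtration, known for $H$-spaces from \cite{CCS2}, does not depend on a
multiplication. For any space whose cohomology is finitely generated as
an algebra over the Steenrod algebra we obtain $w_X(t)=\rho(X)t+O(1)$,
with a slope computed from the indecomposables alone
(Corollary~\ref{fg}).

There is a parallel phenomenon for homotopy groups, for all the spaces
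$\B{m}=K(\Z/p,m)$.

\medskip
\noindent{\bf Theorem~\ref{slow}.}
{\it Let $X$ be a pointed space and $c$ an integer. Suppose that
$[\Sigma^t(\B{m})^{\wedge k},X]=0$ for all $t,k\geq 1$ with $mk>t+c$.
Then this group vanishes for all $t,k\geq 1$ with $mk+t>c+2m$. In
particular some iterated loop space of $X$ is $\B{m}$-local.}

\medskip
So the spaces treated in \cite{CCS1} are separated from all others by
a gap in the growth of their mapping spaces. The use of the bar
filtration in the last two theorems comes from \cite{GS}. That Steenrod
operations obstruct functorial realizations goes back to Carlsson
\cite{Carlsson}.

One question remains beyond our reach. Conjecture~1 of \cite{CGPS}
predicts that nilpotent cohomology with $QH^*X\in\U_n$ is locally
finite. We do not settle it. Our results leave the case where
$\rho(X)$ is a rational number with $1<\rho(X)\leq n$.

\section{The profile of a space}
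\label{sec profile}

This section fixes the notation and provides a cochain model for the
functor $R$. Cohomology and cochains have coefficients in $\F_p$, and
our reference for unstable modules is \cite{S94}.

Let $\V$ be the category of finite dimensional $\F_p$-vector spaces,
and $\Phi$ a functor from $\V$ to $\F_p$-vector spaces. Denote by
$\varepsilon_i$ the endomorphism of $\F_p^k$ which kills the $i$-th
coordinate and fixes the others. The \emph{cross effect} $\cre_k\Phi$
is the image of the idempotent $\prod_i(1-\Phi(\varepsilon_i))$ on
$\Phi(\F_p^k)$, and $\cre_0\Phi=\Phi(0)$. It depends exactly on $\Phi$,
and
$$
\cre_k\Phi=\Hom(\oP^{\otimes k},\Phi),\qquad
\oP(V)=\F_p[V]/\F_p[0].
$$
The functors $\oP^{\otimes k}$, $k\geq 0$, are projective generators.
The \emph{degree} of $\Phi$ is the supremum of $0$ and of the integers
$k$ with $\cre_k\Phi\neq 0$. This is the usual polynomial degree. A
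bound on the degree passes to subquotients and extensions, and the
degree is subadditive on tensor products. We write
$I^k(V)=V^{\otimes k}$. The first part of the next lemma is a form of
Pirashvili's vanishing lemma \cite{Pirashvili}.

\begin{Lem}
\label{functors}
Let $k\geq 1$.
\begin{enumerate}
\item The functor $I^k$ has a projective resolution whose terms are
sums of functors $\oP^{\otimes j}$ with $j\geq k$. None of these terms
maps non-trivially to a functor of degree less than $k$.
\item If $\deg\Phi=k$, there is a non-zero morphism $I^k\to\Phi$.
\end{enumerate}
\end{Lem}

\begin{proof}
A functor vanishing at $0$ is a quotient of a sum of functors
$\oP^{\otimes j}$ with $j\geq 1$. Hence $I^1$ has a resolution by such
sums, and its $k$-th tensor power proves (1).

The kernel of $\oP\to I^1$ is the image of the morphism
$\oP^{\otimes 2}\to\oP$ sending $[v]\otimes[v']$ to $[v+v']-[v]-[v']$.
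The kernel of $\oP^{\otimes k}\to I^k$ is thus a quotient of a sum of
copies of $\oP^{\otimes(k+1)}$. If $\deg\Phi=k$, any non-zero morphism
$\oP^{\otimes k}\to\Phi$ therefore factors through $I^k$.
\end{proof}

Lannes' functor $T_V$ is left adjoint to tensoring with $H^*BV$. It is
exact and commutes with colimits and tensor products \cite{Lannes}. For
an unstable module $M$, the $k$-th cross effect of $V\mapsto T_VM$ is
$\oT^kM$, where $\oT$ is the reduced functor. Moreover $M\in\U_n$ if
and only if $\oT^{n+1}M=0$, and $\U_0$ consists of the locally finite
modules \cite{S94,K14}.

Let $X$ be a connected space. The trivial morphism $H^*X\to H^*BV$
defines an augmentation of $T_VH^*X$, and we put
$$
R(V)=T_VH^*X\otimes_{(T_VH^*X)^0}\F_p .
$$
This is a connected unstable algebra, covariant in $V$, with
$R(0)=H^*X$. Its indecomposables are
\begin{equation}
\label{indec}
QR(V)\cong T_VQH^*X,
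\end{equation}
see \cite{DW} or \cite[Lemma 6.4.2]{S94}. Besides $w_X$ and $\rho(X)$
we use the degree $q_X(t)$ of the functor $V\mapsto(T_VQH^*X)^t$.

\begin{Lem}
\label{basic}
Let $X$ be a connected space.
\begin{enumerate}
\item We have $\rho(X)=\sup_{t\geq 1}q_X(t)/t$. In particular $w_X=0$
if and only if $QH^*X$ is locally finite.
\item If $QH^*X\in\U_n$, then $\rho(X)\leq n$ and $w_X(s)=\rho(X)s$
for some $s\geq 1$.
\item Suppose that $\widetilde H^*X$ is nilpotent, and let
$\Sigma^iR_iH^*X$ be the layers of the nilpotent filtration. Then
$w_X(t)\leq n$ if and only if $R_iH^*X\in\U_n$ for all $i\leq t$, and
$w_X=0$ if and only if $H^*X$ is locally finite.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{indec} we have $q_X\leq w_X$. Conversely, the powers of the
augmentation ideal give $R^t$, for $t\geq1$, a finite filtration whose
layers are quotients of sums of functors
$(QR)^{t_1}\otimes\dots\otimes(QR)^{t_j}$ with $t_i\geq 1$ and
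$\sum t_i=t$. This proves (1). In the situation of (2) we have
$q_X\leq n$, so the supremum in (1) is attained.

In (3) the algebra $T_VH^*X$ is connected, hence equal to $R(V)$. Thus
$w_X(t)\leq n$ means that $T_V\oT^{n+1}H^*X$ vanishes in degrees
$\leq t$ for all $V$. This says that $\oT^{n+1}H^*X$ is
$(t+1)$-nilpotent \cite[\S6.1]{S94}. As $\oT$ commutes with the
functors $R_i$ \cite{K95,K14}, the first claim follows. The second is
the equivalence of local finiteness with the vanishing of $\oT H^*X$.
\end{proof}

Call a space \emph{$p$-finite} if it has finitely many components and
finitely many non-trivial homotopy groups, all finite $p$-groups. By
Morel \cite{Morel}, the $p$-profinite completion of $X$ is given by a
cofiltered diagram $\{X_\alpha\}$ of connected $p$-finite Kan complexes
with $H^*X\cong\colim H^*X_\alpha$. For a nilpotent space of finite
type we may take a tower with homotopy limit $X^\wedge_p$. Lannes'
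theorem \cite{Lannes} gives
$T_VH^*X_\alpha\cong H^*\map(BV,X_\alpha)$. Let $F_\alpha(V)$ be the
null component of this mapping space, and set
$$
C(V)=\colim_\alpha C^*F_\alpha(V).
$$
Then $C$ is a functor from $\V$ to cochain complexes, and $H^*C=R$.

\section{Cup products and the operation $P^0$}
\label{sec growth}

Steenrod operations are built from $p$-fold products, and the
operation $P^0$ is the identity. We show here that this prevents all
$p$-fold products from having small polynomial degree.

Let $W$ be the standard free resolution of $\F_p$ over the cyclic
group $\pi$ of order $p$, with generator $e_j$ in cohomological degree
$-j$. The cochains of a space carry a natural chain map
$W\otimes_\pi(C^*)^{\otimes p}\to C^*$ whose restriction to $e_0$
induces the $p$-fold cup product. If $y$ is a cocycle of degree $s$,
the image of $e_{(p-1)s}\otimes y^{\otimes p}$ represents a non-zero
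scalar multiple of $P^0[y]=[y]$, where $P^0=Sq^0$ for $p=2$
\cite{May}. Passing to the colimit gives a natural transformation
$$
\theta\colon W\otimes_\pi C^{\otimes p}\longrightarrow C
$$
with the same properties. For a morphism $\varphi\colon I^e\to R^s$ we
denote by $\varphi^N\colon I^{Ne}\to R^{Ns}$ the composite of
$\varphi^{\otimes N}$ with the multiplication.

\begin{Prop}
\label{products}
Let $e\geq 1$ and let $\varphi\colon I^e\to R^s$ be non-zero. Assume
that $\deg R^i<e$ for $i<s$ and that $\deg R^i<pe$ for $i<ps$. Then
$\varphi^p$ is non-zero.
\end{Prop}

\begin{proof}
Let $L$ be a resolution of $I^e$ as in Lemma~\ref{functors}(1), placed
in cohomological degrees $\leq s$. We lift $\varphi$ to a chain map
$\widetilde\varphi\colon L\to C$ by descending induction. The
components on $L^s$ and $L^{s-1}$ exist by projectivity. For $i<s$ the
obstruction to defining the component on $L^{i-1}$ lies in
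$\Hom(L^{i-1},R^i)$, which is zero because $\deg R^i<e$.

Consider now
$$
\psi=\theta\circ(1\otimes\widetilde\varphi^{\otimes p})\colon
D=W\otimes_\pi L^{\otimes p}\longrightarrow C.
$$
The complex $D$ lives in degrees $\leq ps$. Since $W$ is free over
$\pi$, the terms of $D$ are sums of functors $\oP^{\otimes j}$ with
$j\geq pe$. The top cohomology of $D$ is a quotient of $I^{pe}$, and
$\psi$ induces on it the map given by $\varphi^p$.

Suppose that $\varphi^p=0$. Then $\psi(D^{ps})$ consists of
coboundaries, and projectivity provides the top component of a
null-homotopy of $\psi$. The obstructions to the remaining components
lie in the groups $\Hom(D^i,R^i)$ with $i<ps$. They vanish because
$\deg R^i<pe$. Hence $\psi$ is zero in cohomology.

Choose $V$ and $u\in L^s(V)$ such that $y=\widetilde\varphi(u)$ has a
non-zero class in $R^s(V)$. The element $u$ is a cocycle, being of top
degree, and $u^{\otimes p}$ is $\pi$-invariant. So
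$e_{(p-1)s}\otimes u^{\otimes p}$ is a cocycle of $D(V)$. Its image
under $\psi$ represents a non-zero multiple of $[y]$, a contradiction.
\end{proof}

\begin{Thm}
\label{growth}
For every connected space $X$, every prime $p$ and every $t\geq 0$,
$$w_X(pt)\geq p\,w_X(t).$$
\end{Thm}

\begin{proof}
We may assume that $w_X(pt)$ is finite and that $e=w_X(t)$ is
positive. Let $s\leq t$ be the least integer with $\deg R^s=e$.
Lemma~\ref{functors}(2) gives a non-zero morphism
$\varphi\colon I^e\to R^s$. If $w_X(pt)<pe$, then
Proposition~\ref{products} applies and yields a non-zero morphism
$I^{pe}\to R^{ps}$. As $\deg R^{ps}<pe$, this contradicts
Lemma~\ref{functors}(1).
\end{proof}

\begin{Rmk}
Nothing about mapping spaces entered the argument. The inequality holds
for the cohomology of any contravariant functor from $\V$ to spaces,
for instance $V\mapsto\map(K(V,m),X)$.
\end{Rmk}

\begin{Cor}
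\label{limsup}
For every connected space, $\rho(X)=\limsup w_X(t)/t$ and
$\liminf w_X(t)/t\geq\rho(X)/p$.
\end{Cor}

\begin{proof}
Fix $s\geq 1$. Then $w_X(p^rs)\geq p^rw_X(s)$ for all $r$, and every
$t\geq s$ lies between $p^rs$ and $p^{r+1}s$ for some $r$.
\end{proof}

Kuhn's conjecture, first proved in \cite{GS}, is now immediate. If
$H^*X\in\U_n$, then $\Sigma X$ has nilpotent reduced cohomology and
$w_{\Sigma X}\leq n$. Theorem~\ref{growth} forces $w_{\Sigma X}=0$, so
$H^*X$ is locally finite by Lemma~\ref{basic}(3).

When the supremum defining $\rho(X)$ is attained,
Proposition~\ref{products} determines the profile up to a constant.

\begin{Prop}
\label{attained}
Suppose that $0<\rho(X)<\infty$ and that $w_X(s)=\rho(X)s$ for some
$s\geq 1$. Then $w_X(Ns)=\rho(X)Ns$ for all $N$, and hence
$w_X(t)=\rho(X)t+O(1)$.
\end{Prop}

\begin{proof}
Put $e=\rho(X)s$. We have $\deg R^i\leq\rho(X)i$ for all $i$, so
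$\deg R^s=e$ and there is a non-zero $\varphi\colon I^e\to R^s$. The
degree assumptions of Proposition~\ref{products} hold for each pair
$(p^re,p^rs)$. By induction $\varphi^{p^r}\neq 0$ for all $r$, and
therefore $\varphi^N\neq 0$ for all $N$. By Lemma~\ref{functors}(1)
this gives $\deg R^{Ns}\geq Ne$.
\end{proof}

\section{Spaces of minimal growth}
\label{sec minimal}

To analyse small growth rates we map $K(\Z/p,2)$ into $X$. In this
section $B=\bz$ and $K=K(\Z/p,2)$. For $k\geq 1$ put
$$
Y_\alpha=\map(K^k,X_\alpha),\qquad E=\colim_\alpha C^*Y_\alpha.
$$
The following description of $E$ is an instance of Bousfield's homology
spectral sequence of a cosimplicial space \cite{Bousfield}. For
$a=(a_1,\dots,a_k)\in\mathbb N^k$ we write $|a|=\sum a_i$, and the
shift $[n]$ lowers cohomological degrees by $n$.

\begin{Lem}
\label{bar}
The complex $E$ is quasi-isomorphic to the direct sum total complex of
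a multicomplex whose term in multidegree $a\in\mathbb N^k$ is
$(\cre_{|a|}C)[|a|]$. The additional differentials lower one of the
$a_i$ by one, and they vanish from $a_i=1$ to $a_i=0$.
\end{Lem}

\begin{proof}
The space $K^k$ is the realization of the $k$-fold simplicial space
$a\mapsto B^{|a|}$, a product of bar constructions. So $Y_\alpha$ is
the totalization of $a\mapsto\map(B^{|a|},X_\alpha)$. The term $a=0$ is
connected, hence we may keep only the null components
$F_\alpha(\F_p^{|a|})$.

Let $Z^\bullet$ be the diagonal cosimplicial space. Its terms are
$p$-finite, and their homotopy groups vanish above a common degree.
The tower $\{\Tot_nZ^\bullet\}$ is therefore eventually constant, and
each stage is a finite homotopy limit of terms of $Z^\bullet$. By the
convergence of the Eilenberg--Moore spectral sequence \cite{Dwyer}, the
cochain functor takes finite homotopy limits of $p$-finite spaces to
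homotopy colimits of $E_\infty$-algebras, see \cite{Mandell,Lurie}.
Thus $C^*Y_\alpha$ is the realization of the simplicial
$E_\infty$-algebra $C^*Z^\bullet$. Such realizations are computed on
underlying complexes.

Pass to the colimit over $\alpha$, apply the Eilenberg--Zilber theorem
and normalize. The degeneracies of the bar construction insert a zero
coordinate, so the normalized part of $C(\F_p^{|a|})$ is
$\cre_{|a|}C$. The two face maps from simplicial degree one to degree
zero coincide, which gives the last assertion.
\end{proof}

In particular $E$ splits according to the set of indices $i$ with
$a_i\geq 1$. The summand $a=0$ is $C(0)$, included by evaluation at the
base point. Let $E'$ be the summand where all $a_i\geq 1$. It contains
$(\cre_kC)[k]$ as a subcomplex, in multidegree $(1,\dots,1)$.

We need to identify the effect of this inclusion. Let $S=(S^1)^k$, and
let $j\colon S\times B^k\to K^k$ be the product of the maps
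$S^1\times B\to\Sigma B\to K$ given by the first stage of the bar
construction. It induces evaluation maps
$\mathrm{ev}\colon S\times Y_\alpha\to F_\alpha(\F_p^k)$. The map from
the total complex to the cochains of the totalization is given by slant
products with simplices. Hence a class $y\in\cre_kR^s$ is sent, up to
sign, to
\begin{equation}
\label{edge}
\bar y=\mathrm{ev}^*(y)/[S]\in H^{s-k}E.
\end{equation}
The map $S^1\times B\to K$ classifies a product of two classes of
degree one. Therefore $j$ factors up to homotopy as
\begin{equation}
\label{cup}
S\times B^k\longrightarrow B^k\times B^k
\stackrel{\mu}{\longrightarrow}K^k,
\end{equation}
where the first map comes from the inclusion $S^1\subset B$ and $\mu$
is a product of $k$ cup product maps.

\begin{Thm}
\label{minimal}
Let $X$ be a connected space with $w_X(t)\leq t+o(t)$, and suppose that
$QH^*X$ is not locally finite. Then $\rho(X)=1$, and for some $k$ there
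is a morphism of unstable algebras $H^*X\to H^*K(\F_p^k,2)$ which is
non-zero in positive degrees. In particular $\widetilde H^*X$ is not
nilpotent. If $X$ is a nilpotent space of finite type, the morphism is
induced by a map $K(\F_p^k,2)\to X^\wedge_p$.
\end{Thm}

\begin{proof}
By Corollary~\ref{limsup} we have $w_X(t)\leq t$ for all $t$, and
$w_X\neq 0$ by Lemma~\ref{basic}. So the integer
$$
\delta=\min\{\,t-n \;;\; n\geq 1,\ \cre_nR^t\neq 0\,\}
$$
exists and is non-negative. Choose $k\geq 1$ and a non-zero class
$y\in\cre_kR^s$ with $s-k=\delta$, and form $E$ with this $k$.

For $n\geq 1$ the complex $(\cre_nC)[n]$ has no cohomology in degrees
less than $\delta$. Filtering by $|a|$, we see that the same holds for
the quotient $E'/(\cre_kC)[k]$. The map $\cre_kR^s\to H^\delta E'$ is
thus injective, and the class $\bar y$ of \eqref{edge} is a non-zero
element of $H^\delta E'$.

Suppose that $\delta\geq 1$. Then all summands of $E$ other than $C(0)$
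have trivial $H^0$, and $H^0E=\F_p$. So for each $\alpha$ there is a
$\beta$ such that $Y_\beta\to Y_\alpha$ lands in the null component.
By \eqref{cup}, the class $\bar y$ is pulled back along
$\mu^*\colon Y_\alpha\to\map(B^{2k},X_\alpha)$ for a suitable $\alpha$.
It therefore lies in the image of $R^\delta(\F_p^{2k})\to H^\delta E$.
But $\cre_nR^\delta=0$ for all $n\geq 1$ by the definition of $\delta$,
so that $R^\delta(\F_p^{2k})=R^\delta(0)$. Hence $\bar y$ belongs to
the summand $H^\delta C(0)$. This is impossible, since $\bar y$ is a
non-zero element of the complementary summand $H^\delta E'$.

We conclude that $\delta=0$. Then $s=k$ and $w_X(k)=k$, so
$\rho(X)=1$. The class $\bar y\in H^0E$ is a non-zero locally constant
function on the profinite set $\lim_\alpha\pi_0Y_\alpha$. Choose a
point $f$ where it does not vanish. This is a compatible family of
homotopy classes $K^k\to X_\alpha$, and it defines a morphism
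$f^*\colon H^*X\to H^*K^k$.

The adjoint $g\colon T_{\F_p^k}H^*X\to H^*S$ of $j^*f^*$ factors
through $R(\F_p^k)$, and $\bar y(f)=\langle g(y),[S]\rangle$. As $y$
has positive degree, $j^*f^*$ cannot be the trivial morphism. So $f^*$
is non-trivial, and by \eqref{cup} so is
$\mu^*f^*\colon H^*X\to H^*B^{2k}$. Since $H^*B^{2k}$ is a reduced
module, $\widetilde H^*X$ is not nilpotent. Finally, if $\{X_\alpha\}$
is a tower with homotopy limit $X^\wedge_p$, every compatible family of
homotopy classes is realized by a map to $X^\wedge_p$.
\end{proof}

\begin{Cor}
\label{sublinear}
If $X$ is connected, $\widetilde H^*X$ is nilpotent and
$w_X(t)\leq t+o(t)$, then $H^*X$ is locally finite.
\end{Cor}

\begin{proof}
The theorem shows that $QH^*X$ is locally finite. Apply parts (1) and
(3) of Lemma~\ref{basic}.
\end{proof}

The next result covers every space whose cohomology is finitely
generated as an algebra over the Steenrod algebra, since a finitely
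generated unstable module belongs to some $\U_n$.

\begin{Cor}
\label{fg}
Let $X$ be a connected space such that $QH^*X$ lies in $\U_n$ but is
not locally finite. Then
$$
w_X(t)=\rho(X)t+O(1),\qquad
\rho(X)=\max_{1\leq t\leq n}\frac{q_X(t)}{t},\qquad
1\leq\rho(X)\leq n.
$$
If $n=1$ and $X$ is a nilpotent space of finite type, then
$X^\wedge_p$ is not $\B{2}$-local.
\end{Cor}

\begin{proof}
Lemma~\ref{basic} and Proposition~\ref{attained} give the asymptotic
formula and the upper bound, and Theorem~\ref{minimal} gives
$\rho(X)\geq 1$. Since $q_X(t)/t<1$ for $t>n$, these values of $t$ do
not contribute to the supremum in Lemma~\ref{basic}(1). For $n=1$ the
theorem provides an essential map $K^k\to X^\wedge_p$. A $\B{2}$-local
space receives no such map.
\end{proof}

\section{$\B{m}$-homotopy groups of slow growth}
\label{sec homotopy}

We turn from cohomology to homotopy. Here $X$ is any pointed space,
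$m\geq 1$, and $A=\B{m}$. For $t,k\geq 1$ we consider the groups
$$
G(t,k)=[\Sigma^tA^{\wedge k},X].
$$
The suspension of a product splits into suspended smash products, so
these are the cross effects of $V\mapsto\pi_t\map_*(K(V,m),X)$. A bound
on $k$ in terms of $t$ is thus a bound on the polynomial degree of this
functor.

\begin{Lem}
\label{cells}
The space $\B{2m}$ has an exhaustive filtration by cofibrations which
starts with the canonical map $\iota\colon\Sigma^mA\to\B{2m}$, and
whose subsequent quotients are wedges of spaces $\Sigma^nA^{\wedge l}$
with $l\geq 2$ and $m<n\leq ml$. The map $\iota$ factors through
$A\wedge A$ up to homotopy.
\end{Lem}

\begin{proof}
Take an abelian group model for $A$, and let $S_n$ be the set of
monotone surjections $[n]\to[m]$. These are the $n$-simplices of
$\Delta^m/\partial\Delta^m$ other than the base point, so $\B{2m}$ is
the realization of a simplicial space $[n]\mapsto A^{S_n}$. Filter it
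by skeleta, and refine this by the size of the support $J\subset S_n$
of a point of $A^{S_n}$. The quotients are wedges of spaces
$\Sigma^nA^{\wedge J}$, indexed by the supports of non-degenerate
points.

A point is degenerate exactly when there is an $i$ with
$\sigma(i)=\sigma(i+1)$ for all $\sigma\in J$. Each $\sigma$ has $m$
indices $i$ with $\sigma(i)\neq\sigma(i+1)$, so a non-degenerate
support satisfies $n\leq m|J|$. For $n=m$ we get $\Sigma^mA$, and for
$n>m$ we must have $|J|\geq 2$.

Both $\iota$ and the composite $S^m\wedge A\to A\wedge A\to\B{2m}$
with the cup product classify a generator of
$H^{2m}(\Sigma^mA)\cong\F_p$. They agree after rescaling the product.
\end{proof}

\begin{Thm}
\label{slow}
Let $X$ be a pointed space and $c$ an integer. Suppose that
$G(t,k)=0$ for all $t,k\geq 1$ with $mk>t+c$. Then $G(t,k)=0$ for all
$t,k\geq 1$ with $mk+t>c+2m$. In particular $\Omega^rX$ is
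$\B{m}$-local for every $r\geq 1$ with $r>c+m$.
\end{Thm}

\begin{proof}
Suppose that there are pairs with $mk+t>c+2m$ and $G(t,k)\neq 0$. They
all satisfy $mk-t\leq c$, so we can choose one for which $mk-t$ is
maximal. Subtracting the two inequalities gives $t>m$. The space
$Z=\Sigma^{t-m}A^{\wedge(k-1)}$ is therefore a suspension, and there is
an essential map $f\colon Z\wedge\Sigma^mA\to X$.

We extend $f$ over $Z\wedge\B{2m}$ along the filtration of
Lemma~\ref{cells}. By the Puppe sequence, a summand
$\Sigma^nA^{\wedge l}$ of a quotient contributes an obstruction in
$G(t',k')$, where $t'=t-m+n-1$ and $k'=k+l-1$. We have
\begin{align*}
mk'+t'&=(mk+t)+m(l-2)+(n-1)\geq mk+t,\\
mk'-t'&=(mk-t)+(ml-n)+1>mk-t.
\end{align*}
By maximality $G(t',k')=0$, and the extension exists.

As $\iota$ factors through $A\wedge A$, the map $f$ factors through
$Z\wedge A\wedge A=\Sigma^{t-m}A^{\wedge(k+1)}$. The pair $(t-m,k+1)$
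has the same value of $mk+t$ as $(t,k)$, and a larger value of $mk-t$.
So $G(t-m,k+1)=0$ and $f$ is null-homotopic, a contradiction. The last
assertion is the case $k=1$.
\end{proof}

Combined with the main theorem of \cite{CCS1}, recalled in the
introduction, this gives a criterion for the cellularization to be
small.

\begin{Cor}
Let $X$ be a connected $H$-space. If there is an integer $c$ such that
$V\mapsto\pi_t\map_*(K(V,m),X)$ has no non-zero cross effect of
positive order greater than $(t+c)/m$, for any $t\geq 1$, then
$CW_{\B{m}}X$ is a $p$-torsion Postnikov piece. \hfill\qed
\end{Cor}

The same method extends \cite[Theorem 1.2]{CCS1}. There it is assumed
that some $\Omega^rX$ is $\B{m}$-local, which implies $G(t,k)=0$ for
$t+k>r$.

\begin{Prop}
Let $X$ be $\B{m+1}$-local, and suppose that there is an integer $c$
with $G(t,k)=0$ whenever $k>t+c$. Then $\Omega X$ is $\B{m}$-local.
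\end{Prop}

\begin{proof}
Otherwise choose $G(t,k)\neq 0$ with $k-t$ maximal, and an essential
map $f\colon Z\wedge\Sigma A\to X$, where
$Z=\Sigma^{t-1}A^{\wedge(k-1)}$. Milnor's construction builds $\B{m+1}$
from $\Sigma A$ by attaching successively cones on
$\Sigma^{l-1}A^{\wedge l}$ for $l\geq 2$. The obstructions to extending
$f$ lie in the groups $G(t+l-2,k+l-1)$, which vanish by maximality. So
$f$ factors through $Z\wedge\B{m+1}$, and it is null-homotopic because
$X$ is $\B{m+1}$-local.
\end{proof}

\section{Examples}
\label{sec examples}

We finish by testing the bounds and by excluding some modules of
indecomposables.

\begin{Ex}
Let $X=K(\Z/p,r)$ with $r\geq 2$. The null component of $\map(BV,X)$ is
$\prod_{i=1}^rK(H^{r-i}(BV),i)$. Hence $R^1(V)=H_{r-1}(BV)$ has degree
$r-1$. As $QH^*X\in\U_{r-1}$ \cite{CCS2}, Proposition~\ref{attained}
gives $w_X(t)=(r-1)t$. So Theorem~\ref{growth} is sharp for all $p$ and
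$t$, and so are both bounds in Corollary~\ref{fg}.

For the same space and $m=1$, the group $G(t,k)$ is non-zero exactly
when $t+k\leq r$. The assumption of Theorem~\ref{slow} holds with
$c=r-2$, and its conclusion cannot be improved.
\end{Ex}

\begin{Ex}
Let $F(n)$ be the free unstable module on a generator of degree
$n\geq 1$, and let $t>n$. No connected space has
$$
QH^*X\cong\Sigma^tF(n)\oplus N
$$
with $N$ locally finite, whatever the multiplicative relations in
$H^*X$ may be. Indeed, we would have $q_X(i)=0$ for $i<t$, $q_X(t)=n$
and $q_X\leq n$. Then $\rho(X)=n/t$ would lie strictly between $0$ and
$1$, contrary to Corollary~\ref{fg}. By contrast, at the prime $2$ the
module $\Sigma F(n)$ occurs for $K(\Z/2,n+1)$.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{Bousfield}
A.~K. Bousfield, \emph{On the homology spectral sequence of a
cosimplicial space}, Amer. J. Math. \textbf{109} (1987), 361--394.

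\bibitem{Carlsson}
G.~Carlsson, \emph{A counterexample to a conjecture of Steenrod},
Invent. Math. \textbf{64} (1981), 171--174.

\bibitem{CCS1}
N.~Castellana, J.~A. Crespo, and J.~Scherer, \emph{Postnikov pieces and
$B\Z/p$-homotopy theory}, arXiv:math/0409399.

\bibitem{CCS2}
N.~Castellana, J.~A. Crespo, and J.~Scherer, \emph{Deconstructing Hopf
spaces}, Invent. Math. \textbf{167} (2007), 1--18.

\bibitem{DG}
F.-X. Dehon and G.~Gaudens, \emph{Espaces profinis et probl\`emes de
r\'ealisabilit\'e}, Algebr. Geom. Topol. \textbf{3} (2003), 399--433.

\bibitem{Dror}
E.~Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy
localization}, Lecture Notes in Math. 1622, Springer, 1996.

\bibitem{Dwyer}
W.~G. Dwyer, \emph{Strong convergence of the Eilenberg--Moore spectral
sequence}, Topology \textbf{13} (1974), 255--265.

\bibitem{DW}
W.~G. Dwyer and C.~W. Wilkerson, \emph{Spaces of null homotopic maps},
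Ast\'erisque \textbf{191} (1990), 97--108.

\bibitem{GS}
G.~Gaudens and L.~Schwartz, \emph{Applications depuis $K(\Z/p,2)$ et
une conjecture de N.~Kuhn}, Ann. Inst. Fourier \textbf{63} (2013),
763--772.

\bibitem{K95}
N.~J. Kuhn, \emph{On topologically realizing modules over the Steenrod
algebra}, Ann. of Math. \textbf{141} (1995), 321--347.

\bibitem{K14}
N.~J. Kuhn, \emph{The Krull filtration of the category of unstable
modules over the Steenrod algebra}, arXiv:1306.6072.

\bibitem{Lannes}
J.~Lannes, \emph{Sur les espaces fonctionnels dont la source est le
classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math.
Inst. Hautes \'Etudes Sci. \textbf{75} (1992), 135--244.

\bibitem{Lurie}
J.~Lurie, \emph{Derived algebraic geometry XIII: Rational and $p$-adic
homotopy theory}, preprint, 2011.

\bibitem{Mandell}
M.~A. Mandell, \emph{$E_\infty$ algebras and $p$-adic homotopy theory},
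Topology \textbf{40} (2001), 43--94.

\bibitem{May}
J.~P. May, \emph{A general algebraic approach to Steenrod operations},
Lecture Notes in Math. 168, Springer, 1970, 153--231.

\bibitem{Miller}
H.~Miller, \emph{The Sullivan conjecture on maps from classifying
spaces}, Ann. of Math. \textbf{120} (1984), 39--87.

\bibitem{Morel}
F.~Morel, \emph{Ensembles profinis simpliciaux et interpr\'etation
g\'eom\'etrique du foncteur $T$}, Bull. Soc. Math. France \textbf{124}
(1996), 347--373.

\bibitem{CGPS}
Nguyen The Cuong, G.~Gaudens, G.~Powell, and L.~Schwartz, \emph{On
non-realization results and conjectures of N.~Kuhn}, Fund. Math.
\textbf{234} (2016), 139--161. Numbering as in arXiv:1402.2617.

\bibitem{Pirashvili}
T.~Pirashvili, \emph{Higher additivizations}, Trudy Tbiliss. Mat. Inst.
Razmadze \textbf{91} (1988), 44--54.

\bibitem{S94}
L.~Schwartz, \emph{Unstable modules over the Steenrod algebra and
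Sullivan's fixed point set conjecture}, University of Chicago Press,
1994.

\bibitem{S98}
L.~Schwartz, \emph{\`A propos de la conjecture de non-r\'ealisation due
\`a N.~Kuhn}, Invent. Math. \textbf{134} (1998), 211--227.

\bibitem{S01}
L.~Schwartz, \emph{La filtration de Krull de la cat\'egorie $\U$ et la
cohomologie des espaces}, Algebr. Geom. Topol. \textbf{1} (2001),
519--548.

\end{thebibliography}

\end{document}
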